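\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kproj}{\K^b(A\text{-}\mathsf{proj})}
\newcommand{\KProj}{\K^b(A\text{-}\mathsf{Proj})}
\newcommand{\KInj}{\K^b(A\text{-}\mathsf{Inj})}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
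\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\y}{\mathbf{y}}

\numberwithin{equation}{section}

\begin{document}
\title{An elementary approach to silting and cosilting classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{silting complex, cosilting complex, finite type, definable subcategory, derived category}
\subjclass[2020]{16E35, 18G80, 18E40}

\begin{abstract}
Marks and Vit\'oria showed that the silting classes in the derived category of a ring are the intermediate classes which are Ext-orthogonal to a set of compact objects, and that the cosilting classes are the co-intermediate cosuspended classes which are definable. They deduced this from two deep theorems on modules: tilting modules are of finite type and cotilting modules are pure-injective.

We give a short proof which works directly with complexes and assumes neither theorem. The main simplification is in the silting case, where one null-homotopy of a universal chain map, followed by Zorn's lemma, replaces the set-theoretic deconstruction underlying the earlier proofs of finite type.
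\end{abstract}

\maketitle

\section{Introduction}
Silting and cosilting complexes (\cite{AMV}, \cite{Wei}, \cite{ZW}) play the part of large tilting and cotilting modules in the derived category of a ring. Such a complex is determined, up to equivalence, by an orthogonal subcategory, its silting or cosilting class. Although the complexes are in general far from compact, Marks and Vit\'oria proved in \cite{MV} that their classes can be described in terms of compact objects alone. The purpose of this article is to give a simpler proof of their result.

\begin{theorem*}[{\cite[Theorems 3.6 and 3.14]{MV}}]
For any ring $A$ and any subcategory $\Vcal$ of $\D(A)$, the following hold.
\begin{enumerate}
\item $\Vcal$ is a silting class exactly when it is intermediate and equal to $\Scal^{\perp_{>0}}$ for some set $\Scal$ of compact objects.
\item $\Vcal$ is a cosilting class exactly when it is cosuspended, co-intermediate and definable.
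\end{enumerate}
In addition, $T\mapsto{}^{\perp_0}(T^{\perp_{>0}})\cap\Kproj$ is a bijection from the equivalence classes of silting complexes to the co-intermediate cosuspended subcategories of $\Kproj$.
\end{theorem*}

These assertions are proved as Theorems \ref{thm silting} and \ref{thm cosilting}; the definitions are recalled along the way.

The proof in \cite{MV} turns complexes into modules over an auxiliary ring and then applies two results.
\begin{itemize}
\item Tilting modules are of finite type (\cite{BS}). This rests on a reduction to countably presented modules (\cite{ST}) and on a study of Mittag-Leffler conditions (\cite{BH}). The reduction is an induction on cardinals involving singular compactness, and the later treatments \cite{SS} and \cite{Sa} also proceed by induction on cardinals.
\item Cotilting modules are pure-injective (\cite{Ba}, \cite{St}).
\end{itemize}
It also draws on results about torsion pairs, their hearts and adjacent co-t-structures, for example from \cite{AMV}, \cite{Bo} and \cite{SP}.

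None of these results is assumed here. Our key step is Proposition \ref{right}, which says that a right orthogonal class closed under direct limits is closed under pure subobjects. To prove it, we collect all chain maps from a complex $U$ to a complex $V$ into a single one and choose a null-homotopy of it. This yields null-homotopies of all the original maps, whose vanishing on a given cell of $U$ is controlled by finitely many cells. Since the control is cell by cell, the cardinality of $U$ plays no role. For left orthogonal classes we need the opposite implication, Proposition \ref{left}. Here we keep the counting argument of \cite{Ba} and \cite{St}, and carry it out in full for complexes. Finite type and definability then follow from two short parallel inductions.

Besides basic homological algebra, we quote only Krause's description of pure-injective objects (Theorem \ref{Krause}) and the reduction of direct limits to well-ordered chains (\cite[Lemma 1.6 and Corollary 1.7]{AR}). Other known facts are proved where they are needed, with an indication of their origin.

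The article is organised as follows. Section 2 deals with cell complexes and purity, and ends with the two propositions on orthogonal classes. Section 3 begins with a formal criterion for recognising (co)silting classes, and then treats the two halves of the theorem in turn.

\medskip

\noindent\textbf{Notation.}
We fix a ring $A$. Complexes are cochain complexes of left $A$-modules, $\D(A)$ is their derived category, and $\Hom$ without a subscript is taken in $\D(A)$. Subcategories are full and closed under isomorphisms. We write $\D^{\leq a}$ and $\D^{\geq a}$ for the complexes with cohomology only in degrees $\leq a$ and $\geq a$. The bounded complexes of projective, finitely generated projective and injective modules give the thick subcategories $\KProj$, $\Kproj$ and $\KInj$ of $\D(A)$. A bounded complex of finitely generated projective modules is called \textbf{perfect}. Up to isomorphism these are the compact objects, and they form a set. The \textbf{cocone} of a morphism is its cone shifted by $[-1]$, and $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$.

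The summands of coproducts $M^{(J)}$ form $\Add(M)$, those of products $M^J$ form $\Prod(M)$, and $\thick(\Ccal)$ is the thick subcategory generated by a class $\Ccal$. We put
$$\Ccal^{\perp_0}=\{M\mid\Hom(\Ccal,M)=0\},\qquad \Ccal^{\perp_{>0}}=\{M\mid\Hom(\Ccal,M[i])=0\text{ for all }i>0\},$$
and define ${}^{\perp_0}\Ccal$ and ${}^{\perp_{>0}}\Ccal$ likewise, using $\Hom(M,\Ccal)$ and $\Hom(M,\Ccal[i])$. Subcategories of the form $\Ccal^{\perp_0}$ and ${}^{\perp_0}\Ccal$ are called \textbf{right} and \textbf{left orthogonal classes}.

Products and coproducts in $\D(A)$ are computed termwise and idempotents split (\cite{BN}). Morphisms with K-projective source or K-injective target are homotopy classes of chain maps, and every complex has a K-injective resolution (\cite{Sp}). \textbf{Direct limits} always refer to direct systems of complexes and chain maps. The functor $\Hom(K,-)$ commutes with them when $K$ is perfect.

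\section{Complexes built from cells}

\subsection{Cell complexes}
In this subsection $\Rcal$ is a subcategory of $\Kproj$.

\begin{definition}
An \textbf{$\Rcal$-cell complex} is a complex $(U,\partial)$ with a decomposition $U=\bigoplus_{x\in X}U_x$ of its underlying graded module, indexed by a well-ordered set $X$, such that for all $x$
\begin{itemize}
\item $\partial(U_x)\subseteq\bigoplus_{y\leq x}U_y$;
\item the \textbf{cell} $U_x$, with the induced differential, is a perfect complex lying in $\Rcal$.
\end{itemize}
If $\Rcal=\Kproj$, we speak of a \textbf{cell complex}. A subset $Y\subseteq X$ is \textbf{closed} if $U_Y:=\bigoplus_{y\in Y}U_y$ is a subcomplex.
\end{definition}

Unions of closed sets are closed, and if $Y$ is closed, then $U_Y$ and $U/U_Y$ are $\Rcal$-cell complexes. For a graded map $s$ of degree $-1$ between complexes we write $\delta s=\partial s+s\partial$. The next two lemmas are versions of the small object argument; compare \cite[Theorem 4.3]{AI} and \cite{SP}.

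\begin{lemma}\label{cells}
Let $U=\bigoplus_{x\in X}U_x$ be an $\Rcal$-cell complex.
\begin{enumerate}
\item Every $x$ lies in a finite closed set. Thus $U$ is the directed union of the perfect complexes $U_F$ with $F$ finite and closed.
\item $U$ is K-projective and lies in ${}^{\perp_0}(\Rcal^{\perp_0})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): As $U_x$ is finitely generated, $\partial(U_x)$ involves only $U_x$ and finitely many earlier cells. The claim follows by induction on $x$.

(2): Let $f\colon U\to M$ be a chain map with $M$ in $\Rcal^{\perp_0}$. We construct a null-homotopy $s$ by recursion on the cells. If $s$ is given on the cells before $U_x$, extend it by zero to $U_x$. Then $f-\delta s$ induces a chain map from the cell $U_x$ to $M$. This map is null-homotopic, and we redefine $s$ on $U_x$ to be a null-homotopy of it. Since $\Rcal^{\perp_0}$ contains all acyclic complexes, both claims follow.
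\end{proof}

\begin{lemma}\label{models}
\begin{enumerate}
\item For every complex $M$ there is a triangle $Z\to M\to N\to Z[1]$ in which $Z$ is an $\Rcal$-cell complex and $N$ lies in $\Rcal^{\perp_0}$.
\item If $\Rcal[-1]\subseteq\Rcal$, then every object of ${}^{\perp_0}(\Rcal^{\perp_0})$ is isomorphic in $\D(A)$ to an $\Rcal$-cell complex. In particular, every object of $\D(A)$ is isomorphic to a cell complex.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Put $M_0=M$. Let $M_{k+1}\supseteq M_k$ be the mapping cone of the sum of all chain maps $R\to M_k$, where $R$ runs through representatives of the perfect complexes in $\Rcal$. Put $N=\bigcup_kM_k$. A map $R\to N$ factors through some $M_k$ and becomes zero in $M_{k+1}$, so $N$ lies in $\Rcal^{\perp_0}$. By construction, $Z=(N/M)[-1]$ is an $\Rcal$-cell complex.

(2): If $M$ lies in ${}^{\perp_0}(\Rcal^{\perp_0})$, then $M\to N$ is zero and $M$ is a summand of $Z$. Hence the $\Rcal$-cell complex $Z'=Z^{(\mathbb N)}$ satisfies $Z'\cong M\oplus Z'$ (Eilenberg's swindle). So $M$ is the cocone of an endomorphism of $Z'$, which we can represent by a chain map. The shifted mapping cone of this chain map has the subcomplex $Z'[-1]$ with quotient $Z'$, and is therefore an $\Rcal$-cell complex. For the last claim take $\Rcal=\Kproj$, so that $\Rcal^{\perp_0}=0$.
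\end{proof}

\subsection{Purity and definability}
For $M$ in $\D(A)$, let $\y M$ be the restriction of $\Hom(-,M)$ to $\Kproj$. It is an object of the category of contravariant additive functors from $\Kproj$ to abelian groups, which is an abelian category with injective envelopes.

A morphism $f\colon M\to V$ is a \textbf{pure monomorphism} if $\y f$ is a monomorphism. In this case $M$ is a \textbf{pure subobject} of $V$, the cone $Q$ of $f$ is a \textbf{pure quotient} of $V$, and $\y V\to\y Q$ is an epimorphism. An object is \textbf{pure-injective} if all pure monomorphisms starting in it split.

\begin{theorem}[{\cite[Theorem 1.8]{Kr}}]\label{Krause}
An object $E$ of $\D(A)$ is pure-injective if and only if $\y E$ is injective. In this case, for every $M$, the functor $\y$ maps $\Hom(M,E)$ bijectively onto the group of natural transformations $\y M\to\y E$.
\end{theorem}

As for modules, double duals supply enough pure-injective objects.

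\begin{lemma}\label{double dual}
Let $M$ be a complex.
\begin{enumerate}
\item $\Hom(K,M^{++})\cong\Hom(K,M)^{++}$, naturally in the perfect complex $K$, and the evaluation map $M\to M^{++}$ is a pure monomorphism.
\item A morphism $f\colon U\to M^{++}$ with $\y f=0$ is zero. In particular, $M^{++}$ is pure-injective.
\end{enumerate}
\end{lemma}
\begin{proof}
For a cell complex $U$, adjunction gives $\Hom(U,M^{++})\cong H^0(M^+\otimes_AU)^+$. For perfect $K$ we have $H^0(M^+\otimes_AK)\cong\Hom(K,M)^+$. This gives the isomorphism in (1), under which $M\to M^{++}$ induces the evaluation map of the group $\Hom(K,M)$, an injective map. Since $H^0(M^+\otimes_A-)$ commutes with direct limits, we also get $\Hom(U,M^{++})\cong\varprojlim_F\Hom(U_F,M^{++})$, with $F$ finite and closed. This proves the first claim in (2). For the second, apply it to the map from the cocone of a pure monomorphism starting in $M^{++}$.
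\end{proof}

\begin{definition}
A subcategory is \textbf{definable} if, for some set $\Phi$ of morphisms in $\Kproj$, it consists of the objects $V$ such that $\Hom(\phi,V)$ is surjective for all $\phi$ in $\Phi$.
\end{definition}

If $\psi$ is the morphism preceding $\phi$ in a triangle, then $\Hom(\phi,V)$ is surjective if and only if $\Hom(\psi,V)=0$. So the definable subcategories are equally those given by a set of conditions $\Hom(\psi,V)=0$ with $\psi$ in $\Kproj$. From this and Lemma \ref{double dual}(1) we see that they are closed under products, coproducts, summands, pure subobjects, pure quotients and $(-)^{++}$.

We will use the following standard construction twice. Let $(M_i,\mu_{ji}\colon M_i\to M_j)$ be a direct system with limit $M$, and let $g_i\colon M_i\to P_i$ be arbitrary chain maps. The \textbf{reduced product} of the $P_i$ is $\overline P=\varinjlim_i\prod_{j\geq i}P_j$, the transition maps being the projections. The maps $(g_j\mu_{ji})_{j\geq i}\colon M_i\to\prod_{j\geq i}P_j$ are compatible, so they induce a chain map $g\colon M\to\overline P$. For perfect $K$ we have
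\begin{equation}\label{reduced}
\Hom(K,\overline P)=\varinjlim_i\prod_{j\geq i}\Hom(K,P_j),
\end{equation}
and $g$ sends the class of $u\colon K\to M_i$ to the class of $(g_j\mu_{ji}u)_{j\geq i}$. The first application is a special case of a result of Laking \cite{La}.

\begin{lemma}\label{definable}
A subcategory $\Vcal$ closed under products, direct limits and pure subobjects is definable.
\end{lemma}
\begin{proof}
Let $\Psi$ consist of the morphisms $\psi$ between perfect complexes with $\Hom(\psi,V)=0$ for all $V$ in $\Vcal$. Suppose that $\Hom(\psi,M)=0$ for all $\psi$ in $\Psi$. We must show that $M$ lies in $\Vcal$.

By Lemmas \ref{cells} and \ref{models} we may assume that $M=\varinjlim M_i$ with all $M_i$ perfect. For each $\psi\colon K\to M_i$ not in $\Psi$, with $K$ perfect, choose a map from $M_i$ to an object of $\Vcal$ which does not annihilate $\psi$. Their product is a map $g_i\colon M_i\to P_i$, with $P_i$ in $\Vcal$, such that $g_i\psi=0$ implies $\psi\in\Psi$. The reduced product $\overline P$ lies in $\Vcal$, so it suffices to check that $g\colon M\to\overline P$ is a pure monomorphism. If $g$ annihilates the class of $u\colon K\to M_i$, then $g_j\mu_{ji}u=0$ for some $j$ by \eqref{reduced}. Thus $\mu_{ji}u$ lies in $\Psi$, and its composite with $M_j\to M$ is zero.
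\end{proof}

\subsection{Orthogonal classes}
For an orthogonal class, one of the hypotheses of Lemma \ref{definable} follows from the others. We start with right orthogonal classes.

\begin{proposition}\label{right}
A right orthogonal class $\Vcal$ which is closed under direct limits is closed under pure subobjects.
\end{proposition}
\begin{proof}
Let $\iota\colon M\to V$ be a pure monomorphism with $V$ in $\Vcal$. Taking $V$ to be K-injective, we may assume that $\iota$ is a chain map. Let $U=\bigoplus_{x\in X}U_x$ be a cell complex in ${}^{\perp_0}\Vcal$. As $\Vcal=({}^{\perp_0}\Vcal)^{\perp_0}$, it suffices to show that every chain map $f\colon U\to M$ is null-homotopic.

\smallskip
\emph{Step 1. There are finite closed sets $d(x)\ni x$, for $x\in X$, such that every chain map $g\colon U\to V$ has a null-homotopy $h_g$ satisfying, for all $x$,}
\begin{equation}\label{local}
g(U_{d(x)})=0\ \Longrightarrow\ h_g(U_x)=0.
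\end{equation}
Let $I$ be the set of all chain maps $U\to V$. For finite $F\subseteq X$ put $I_F=\{g\in I\mid g(U_F)\neq0\}$, and regard $V^{I_F}$ as the subcomplex of $V^I$ of families supported in $I_F$. The directed union
$$W=\bigcup_F V^{I_F}\subseteq V^I$$
lies in $\Vcal$, since $\Vcal$ is closed under products and direct limits. The chain map $U\to V^I$, $u\mapsto(g(u))_{g\in I}$, sends $U_F$ into $V^{I_F}$. It is therefore a chain map $U\to W$, and as such it has a null-homotopy $h=(h_g)_{g\in I}\colon U\to W$. Each $h_g$ is a null-homotopy of $g$. Since $U_x$ is finitely generated, $h(U_x)\subseteq V^{I_{d(x)}}$ for some finite set $d(x)$, which we may enlarge so that it is closed and contains $x$. This inclusion is precisely \eqref{local}.

\smallskip
\emph{Step 2. Construction of a null-homotopy of $f$.}
For $Y\subseteq X$, the set $d(Y)=\bigcup_{y\in Y}d(y)$ is closed and contains $Y$. Consider the pairs $(Y,s)$ in which $d(Y)=Y$ and $s$ is a null-homotopy of $f|_{U_Y}$, ordered by extension. By Zorn's lemma there is a maximal pair $(Y,s)$. Suppose that some $x\in X$ is not in $Y$, and put
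$$Y_0=Y_1=Y,\qquad Y_2=Y\cup d(x),\qquad Y_{k+1}=d(Y_k)\quad(k\geq2).$$
These sets are closed, each $Y_k\setminus Y$ is finite, and $d(Y_k)\subseteq Y_{k+1}$ for all $k\geq 0$. Extend $s$ by zero on the remaining cells and put $f_0=f-\delta s$. We construct maps $s_k\colon U\to M$ of degree $-1$ such that, with $f_{k+1}=f_k-\delta s_k$,
$$f_k(U_{Y_{k+1}})=0\qquad\text{and}\qquad s_k(U_{Y_k})=0\qquad\text{for all }k\geq0.$$

Suppose that $f_k$ vanishes on $U_{Y_{k+1}}$, as $f_0$ does. By \eqref{local}, the null-homotopy $h_{\iota f_k}$ vanishes on $U_{Y_k}$. Hence both $f_k$ and $h_{\iota f_k}$ induce maps on the perfect complex $K=U_{Y_{k+2}}/U_{Y_k}$, and so the chain map $K\to M$ induced by $f_k$ becomes null-homotopic after composition with $\iota$. As $\iota$ is a pure monomorphism, this chain map is itself null-homotopic. Let $s_k$ be given by such a null-homotopy on the cells indexed by $Y_{k+2}\setminus Y_k$, and by zero on all other cells. Then $f_{k+1}$ vanishes on $U_{Y_{k+2}}$, as required.

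The set $Y'=\bigcup_kY_k$ contains $x$ and satisfies $d(Y')=Y'$. On $U_{Y_k}$, both $f_k$ and all $s_j$ with $j\geq k$ vanish. Therefore $s+\sum_ks_k$ is a well-defined null-homotopy of $f|_{U_{Y'}}$ which extends $s$. This contradicts maximality, so $Y=X$.
\end{proof}

\begin{remark}
For modules, the corresponding statement is contained in \cite[Theorem 6.1]{Sa}, which extends \cite[Theorem 3.5]{SS}. The complex $W$ is a filter power, a tool taken from \cite[Section 2]{SS}. Closing up under finite supports goes back to Kaplansky \cite{Ka}, and the successive corrections in Step 2 are the usual mechanism behind Mittag-Leffler arguments such as those of \cite{BH}. What appears to be new is Step 1. It provides an operator $d$ commuting with arbitrary unions, and this is why Zorn's lemma suffices.
\end{remark}

The proof for left orthogonal classes adapts the cardinality argument of Hunter \cite{Hu}, as it is used in \cite{Ba} and \cite{St}. We write $\Pow(\Lambda)$ for the power set of $\Lambda$, and $|C|$ for the cardinality of the direct sum of the terms of a complex $C$.

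\begin{proposition}\label{left}
A left orthogonal class $\Vcal$ which is closed under products and pure subobjects is closed under direct limits.
\end{proposition}
\begin{proof}
Closure under direct limits of well-ordered chains implies closure under all direct limits (\cite[Lemma 1.6 and Corollary 1.7]{AR}). So let $M=\varinjlim_{\alpha<\kappa}M_\alpha$, where $\kappa$ is an infinite limit ordinal and all $M_\alpha$ lie in $\Vcal$. Let $C$ be a K-injective complex in $\Vcal^{\perp_0}$. We must show that $\Hom(M,C)=0$.

Choose recursively an increasing chain of sets $(\Lambda_\alpha)_{\alpha<\kappa}$ such that, with $P_\alpha=M_\alpha^{\Pow(\Lambda_\alpha)}$,
$$|\Lambda_\alpha|\geq\max\Big\{|\kappa|,\ |C|,\ \Big|\prod_{\beta<\alpha}P_\beta\Big|\Big\}.$$
Put $\Lambda=\bigcup_\alpha\Lambda_\alpha$ and $\lambda=|\Lambda|$. The product $P=\prod_{\alpha<\kappa}P_\alpha$ lies in $\Vcal$. Its subcomplex $\Sigma=\bigcup_\alpha\prod_{\beta<\alpha}P_\beta$ satisfies $|\Sigma|\leq\lambda$, and $P/\Sigma$ is the reduced product $\overline P$. The inclusion $\Sigma\to P$ is a pure monomorphism, as $\Sigma$ is a directed union of summands of $P$.

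For $S\subseteq\Lambda$, the inclusions $M_\alpha\to P_\alpha$ of the factors indexed by $S\cap\Lambda_\alpha$ induce a chain map $M\to\overline P$. Together these form a chain map
$$g\colon M^{(\Pow(\Lambda))}\longrightarrow\overline P,$$
which is a pure monomorphism. Indeed, a morphism $u$ from a perfect complex $K$ to $M^{(\Pow(\Lambda))}$ is represented by finitely many maps $u_1,\dots,u_r\colon K\to M_\alpha$, placed at distinct indices $S_1,\dots,S_r$. For large $\beta$ the sets $S_t\cap\Lambda_\beta$ are distinct. So if $gu=0$, then \eqref{reduced} shows that every $u_t$ becomes zero in $M_\beta$ for large $\beta$, that is, $u=0$.

Pulling back $0\to\Sigma\to P\to\overline P\to0$ along $g$, we get an exact sequence of complexes
$$0\longrightarrow\Sigma\longrightarrow N\longrightarrow M^{(\Pow(\Lambda))}\longrightarrow0$$
and a chain map $N\to P$. Suppose that $K$ is perfect and that $u\colon K\to N$ becomes zero in $P$. By the purity of $g$, it becomes zero in $M^{(\Pow(\Lambda))}$ and so factors through $\Sigma$. By the purity of $\Sigma\to P$, it is zero. Thus $N$ is a pure subobject of $P$ and lies in $\Vcal$. It follows that $\Hom(N,C)=0$, so the connecting map
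$$\Hom(\Sigma[1],C)\longrightarrow\Hom(M,C)^{\Pow(\Lambda)}$$
is surjective. Its source has at most $\lambda^\lambda=2^\lambda$ elements, since they are represented by chain maps. If $\Hom(M,C)$ were non-zero, its target would have at least $2^{2^\lambda}$ elements. Hence $\Hom(M,C)=0$.
\end{proof}

\section{Silting and cosilting classes}

\subsection{Intermediate subcategories}
We use the same definitions as \cite{MV}.

\begin{definition}
An object $T$, respectively $C$, of $\D(A)$ is
\begin{itemize}
\item a \textbf{silting complex} if $T^{(J)}\in T^{\perp_{>0}}$ for all sets $J$ and $\thick(\Add(T))=\KProj$; its \textbf{silting class} is $T^{\perp_{>0}}$;
\item a \textbf{cosilting complex} if $C^J\in{}^{\perp_{>0}}C$ for all sets $J$ and $\thick(\Prod(C))=\KInj$; its \textbf{cosilting class} is ${}^{\perp_{>0}}C$.
\end{itemize}
Silting complexes $T$ and $T'$ are \textbf{equivalent} if $\Add(T)=\Add(T')$. A subcategory $\Vcal$ of $\D(A)$ is
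\begin{itemize}
\item \textbf{suspended} if it is closed under extensions and $[1]$, and then \textbf{intermediate} if $\D^{\leq a}\subseteq\Vcal\subseteq\D^{\leq b}$ for some $a\leq b$;
\item \textbf{cosuspended} if it is closed under extensions and $[-1]$, and then \textbf{co-intermediate} if $\D^{\geq b}\subseteq\Vcal\subseteq\D^{\geq a}$ for some $a\leq b$.
\end{itemize}
Put $\K_{\geq m}={}^{\perp_0}(\D^{\leq m-1})$. For a cosuspended subcategory $\Rcal$ of $\Kproj$, \textbf{co-intermediate} means instead that $\K_{\geq m}\cap\Kproj\subseteq\Rcal\subseteq\K_{\geq n}$ for some $n\leq m$.
\end{definition}

\begin{lemma}\label{descent}
Let $\Vcal$ be suspended and intermediate, and let
$$Z_{k+1}\longrightarrow B_k\longrightarrow Z_k\longrightarrow Z_{k+1}[1]\qquad(k\geq0)$$
be triangles with all $B_k$ in $\Vcal$ and all $Z_k$ in a fixed $\D^{\leq c}$. Then $Z_0$ lies in $\Vcal$.
\end{lemma}
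\begin{proof}
For large $k$ we have $Z_k[k]\in\D^{\leq c-k}\subseteq\Vcal$. Now use descending induction and the triangles $B_k[k]\to Z_k[k]\to Z_{k+1}[k+1]$.
\end{proof}

The following criterion is, in substance, due to Wei \cite{Wei} and to Zhang and Wei \cite{ZW}.

\begin{proposition}\label{recognition}
Let $\Vcal$ be a subcategory of $\D(A)$.
\begin{enumerate}
\item $\Vcal$ is a silting class if and only if it is suspended, intermediate and closed under coproducts, and every $V$ in $\Vcal$ fits in a triangle $V'\to P\to V\to V'[1]$ with $V'\in\Vcal$ and $P\in\Vcal\cap{}^{\perp_{>0}}\Vcal$. If $\Vcal$ is the silting class of $T$, then $\Add(T)=\Vcal\cap{}^{\perp_{>0}}\Vcal$.
\item $\Vcal$ is a cosilting class if and only if it is cosuspended, co-intermediate and closed under products, and every $V$ in $\Vcal$ fits in a triangle $V\to E\to V'\to V[1]$ with $V'\in\Vcal$ and $E\in\Vcal\cap\Vcal^{\perp_{>0}}$.
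\end{enumerate}
\end{proposition}
\begin{proof}
(1): Let $T$ be silting and $\Vcal=T^{\perp_{>0}}$. Then $\Vcal$ is suspended, and it contains some $\D^{\leq a}$ because $T$ lies in $\KProj$. The objects $P$ with $\Hom(P,\Vcal[i])=0$ for all large $i$ form a thick subcategory. It contains $\Add(T)$ and hence $A$, so $\Vcal\subseteq\D^{\leq b}$ for some $b$. For $V$ in $\Vcal$ and $J=\Hom(T,V)$, complete the canonical map to a triangle
$$V'\longrightarrow T^{(J)}\longrightarrow V\longrightarrow V'[1].$$
Applying $\Hom(T,-)$ shows that $V'$ lies in $\Vcal$, so this triangle has the required form. It splits if $V$ also lies in ${}^{\perp_{>0}}\Vcal$, which gives the formula for $\Add(T)$. By iteration we obtain triangles as in Lemma \ref{descent} with $Z_0=V$, all $Z_k$ in $\D^{\leq b}$ and all $B_k$ coproducts of copies of $T$. A coproduct of such sequences of triangles is again such a sequence. Hence:
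\begin{itemize}
\item[$(*)$] an intermediate suspended subcategory containing all $T^{(J)}$ contains all coproducts of objects of $T^{\perp_{>0}}$.
\end{itemize}
In particular, $\Vcal$ is closed under coproducts.

Conversely, let $\Vcal$ have the listed properties, with $\D^{\leq a}\subseteq\Vcal\subseteq\D^{\leq a+n}$. Starting from $V_0=A[-a]$, choose triangles $V_{k+1}\to T_k\to V_k\to V_{k+1}[1]$ with $V_{k+1}\in\Vcal$ and $T_k\in\Vcal\cap{}^{\perp_{>0}}\Vcal$. Put $T=T_0\oplus\dots\oplus T_n$. Then $T^{(J)}\in\Vcal\subseteq T^{\perp_{>0}}$ for all $J$.

The composite $V_0\to V_{n+1}[n+1]$ is zero, as its target lies in $\D^{\leq a-1}$. By the octahedral axiom its cone lies in $\thick(T)$. Thus $A\in\thick(T)$, so $A^{(J)}\in\thick(T^{(J)})$ for all $J$, and $\KProj\subseteq\thick(\Add(T))$. For the other inclusion, represent $T$ by a bounded above complex of projectives. The projection onto its brutal truncation in degrees $<a$ is zero in $\D(A)$, since $\D^{\leq a-1}\subseteq\Vcal[1]$. So $T$, and with it every $T^{(J)}$, is a summand of a bounded complex of projectives. Hence $T$ is silting, and $T^{\perp_{>0}}=\Vcal$ by $(*)$.

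(2): Reverse the arrows in Lemma \ref{descent} and in the argument above, replacing $A$, projectives and coproducts by $A^+$, injectives and products. The properties of $A^+$ needed for this are that $\Hom(M,A^+[i])\cong H^{-i}(M)^+$ and that $\Prod(A^+)$ consists of all injective modules.
\end{proof}

\subsection{The silting case}
We first check the hypothesis of Proposition \ref{right}.

\begin{lemma}\label{limits}
An intermediate suspended subcategory $\Vcal$ closed under coproducts is closed under direct limits.
\end{lemma}
\begin{proof}
Let $(V_i)$ be a direct system in $\Vcal\subseteq\D^{\leq b}$. The canonical truncation $\tau^{\leq b}$ commutes with direct limits, so we may assume that all $V_i$ are zero in degrees $>b$. Consider the bar resolution
$$\cdots\longrightarrow B_1\longrightarrow B_0\longrightarrow\varinjlim V_i\longrightarrow0,\qquad B_k=\bigoplus_{i_0\leq\dots\leq i_k}V_{i_0}.$$
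This sequence of complexes is exact: it is contractible if the index set has a largest element, and in general it is a direct limit of such sequences. Cut it into short exact sequences and apply Lemma \ref{descent}.
\end{proof}

The induction in the next proof is a derived form of the induction on syzygies in \cite{BS}.

\begin{proposition}\label{finite type}
Let $\Vcal$ be an intermediate suspended right orthogonal class closed under coproducts, and put $\Rcal={}^{\perp_0}\Vcal\cap\Kproj$. Then $\Vcal=\Rcal^{\perp_0}$.
\end{proposition}
\begin{proof}
Let $\D^{\leq a}\subseteq\Vcal\subseteq\D^{\leq b}$. We use induction on $b-a$. If $a=b$, the claim holds because $\D^{\leq b}=\{A[-i]\mid i>b\}^{\perp_0}$. If $a<b$, the induction hypothesis applies to $\Vcal'=\Vcal\cap\D^{\leq b-1}$. With $\Rcal'={}^{\perp_0}\Vcal'\cap\Kproj$, we thus have
$$\Vcal[1]\subseteq\Vcal'=(\Rcal')^{\perp_0}\subseteq\Vcal\qquad\text{and}\qquad\Rcal'[-1]\subseteq\Rcal'.$$

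Let $U$ lie in ${}^{\perp_0}\Vcal\subseteq{}^{\perp_0}\Vcal'$. By Lemma \ref{models}(2), we may assume that $U$ is an $\Rcal'$-cell complex. For a finite closed set $F$ and $V$ in $\Vcal$, consider the exact sequence
$$\Hom(U,V)\longrightarrow\Hom(U_F,V)\longrightarrow\Hom(U/U_F,V[1]).$$
The first term is zero. So is the last, since $U/U_F$ is an $\Rcal'$-cell complex and $V[1]$ lies in $\Vcal'$. Hence every $U_F$ lies in $\Rcal$.

Now let $M$ lie in $\Rcal^{\perp_0}$. By Lemma \ref{double dual}(1), $\Hom(U_F,M^{++})=0$ for all $F$. Every map from a perfect complex to $U$ factors through some $U_F$, so Lemma \ref{double dual}(2) gives $\Hom(U,M^{++})=0$. As $U$ was arbitrary, $M^{++}$ lies in $\Vcal$. By Lemma \ref{limits} and Proposition \ref{right}, so does its pure subobject $M$. The inclusion $\Vcal\subseteq\Rcal^{\perp_0}$ is clear.
\end{proof}

\begin{theorem}\label{thm silting}
The silting classes in $\D(A)$ are exactly the intermediate subcategories of the form $\Scal^{\perp_{>0}}$, with $\Scal$ a set of compact objects. The map $T\mapsto{}^{\perp_0}(T^{\perp_{>0}})\cap\Kproj$ is a bijection from the equivalence classes of silting complexes to the co-intermediate cosuspended subcategories of $\Kproj$.
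\end{theorem}
\begin{proof}
A silting class $\Vcal$ is a right orthogonal class. By Propositions \ref{recognition}(1) and \ref{finite type}, we have $\Vcal=\Rcal^{\perp_0}$ for the cosuspended subcategory $\Rcal={}^{\perp_0}\Vcal\cap\Kproj$. Thus $\Vcal=\Scal^{\perp_{>0}}$, where $\Scal$ is a set of representatives of $\Rcal[1]$.

Conversely, let $\Vcal=\Scal^{\perp_{>0}}$ be intermediate, with $\Scal$ a set of compact objects. It is suspended and closed under coproducts, and $\Vcal[1]=\{S[-i]\mid S\in\Scal,\ i\geq0\}^{\perp_0}$. For $V$ in $\Vcal$, Lemmas \ref{models}(1) and \ref{cells}(2) give a triangle $V'\to Z\to V\to V'[1]$ with $V'$ in $\Vcal$ and $\Hom(Z,\Vcal[1])=0$. Then $Z$ lies in $\Vcal\cap{}^{\perp_{>0}}\Vcal$, and $\Vcal$ is a silting class by Proposition \ref{recognition}(1).

We turn to the bijection. The map is well defined, because $T^{\perp_{>0}}$ depends only on $\Add(T)$ and because $\D^{\leq a}\subseteq\Vcal\subseteq\D^{\leq b}$ implies $\K_{\geq b+1}\subseteq{}^{\perp_0}\Vcal\subseteq\K_{\geq a+1}$. It is injective, because $\Rcal$ determines $\Vcal=\Rcal^{\perp_0}$, which determines $\Add(T)$ by Proposition \ref{recognition}(1).

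For surjectivity, let $\Rcal\subseteq\Kproj$ be cosuspended with $\K_{\geq m}\cap\Kproj\subseteq\Rcal\subseteq\K_{\geq n}$. Then $\Vcal=\Rcal^{\perp_0}=(\Rcal[1])^{\perp_{>0}}$ lies between $\D^{\leq n-1}$ and $\D^{\leq m-1}$, so it is a silting class. It remains to show that every compact object $K$ of ${}^{\perp_0}\Vcal$ lies in $\Rcal$. By Lemma \ref{models}(2), there is an isomorphism from $K$ to an $\Rcal$-cell complex $U$. It factors through some $U_F$ with $F$ finite and closed, and $U_F$ is an iterated extension of its cells. So $K\oplus K'\in\Rcal$ for some $K'$. Being cosuspended, $\Rcal$ is closed under cocones. It therefore contains $K\oplus K[-1]$, the cocone of the endomorphism $0\oplus1$ of $K\oplus K'$. For $i\geq0$, the object $K[-i]$ is the cocone of the projection $K[-i]\oplus K[-i-1]\to K[-i-1]$, so it lies in $\Rcal$ if $K[-i-1]$ does. For large $i$ we have $K[-i]\in\K_{\geq m}\cap\Kproj\subseteq\Rcal$. By descending induction, $K$ lies in $\Rcal$.
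\end{proof}

\begin{remark}
The theorem of \cite{BS} now becomes a consequence. A tilting module $T$ is a silting complex, so $T^{\perp_{>0}}=\Scal^{\perp_{>0}}$ for a set $\Scal$ of perfect complexes. This class contains $A^+$, so each $S$ in $\Scal$ is exact in negative degrees. Hence the cokernel $N$ of $S^{-1}\to S^0$ has a finite resolution by finitely generated projectives, and $\Ext^i_A(N,M)\cong\Hom(S,M[i])$ for all modules $M$ and all $i>0$. The tilting class of $T$ is thus the Ext-orthogonal class to these modules $N$.
\end{remark}

\subsection{The cosilting case}
The counterpart of Proposition \ref{finite type} is proved by a similar induction, which corresponds to the dimension shifting in \cite{St}.

\begin{proposition}\label{cosilting definable}
A co-intermediate cosuspended left orthogonal class $\Vcal$ closed under products is definable.
\end{proposition}
\begin{proof}
Let $\D^{\geq b}\subseteq\Vcal\subseteq\D^{\geq a}$. We use induction on $b-a$. If $a=b$, then $\Vcal$ is defined by the vanishing of $\Hom(A[-i],-)$ for $i<a$. If $a<b$, the induction hypothesis applies to $\Vcal'=\Vcal\cap\D^{\geq a+1}$, since $\D^{\geq a+1}={}^{\perp_0}\{A^+[-i]\mid i\leq a\}$. So $\Vcal'$ is definable, and $\Vcal[-1]\subseteq\Vcal'\subseteq\Vcal$.

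Let $M\to V$ be a pure monomorphism with $V$ in $\Vcal$ and with cone $Q$. Then $Q[-1]$ is a pure quotient of $V[-1]\in\Vcal'$, so it lies in $\Vcal'\subseteq\Vcal$. The triangle $Q[-1]\to M\to V\to Q$ shows that $M$ lies in $\Vcal$. Thus $\Vcal$ is closed under pure subobjects. By Proposition \ref{left} and Lemma \ref{definable}, it is definable.
\end{proof}

For the converse we need the triangles of Proposition \ref{recognition}(2). General approximation theorems for definable subcategories can be found in \cite{La} and \cite{LV}, but here a single injective envelope is enough.

\begin{proposition}\label{injectives}
Let $\Vcal$ be cosuspended and definable. Every $V$ in $\Vcal$ fits in a triangle $V\to E\to V'\to V[1]$ with $V'$ in $\Vcal$ and $E$ a pure-injective object of $\Vcal\cap\Vcal^{\perp_{>0}}$.
\end{proposition}
\begin{proof}
Call a morphism \emph{admissible} if its cone lies in $\Vcal$. As $\Vcal$ is closed under extensions, composites of admissible morphisms are admissible, and an admissible morphism starting in $V$ has its target in $\Vcal$.

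Consider the set of morphisms $u\colon K\to V$, with $K$ perfect, which are annihilated by some admissible morphism starting in $V$. Each such $u$ factors through a morphism $Q_u[-1]\to V$ with $Q_u$ in $\Vcal$. Completing $\bigoplus_uQ_u[-1]\to V$ to a triangle gives an admissible morphism $f\colon V\to Z$ which annihilates every $u$. In other words,
\begin{equation}\label{largest}
\Ker\y f'\subseteq\Ker\y f\quad\text{for every admissible $f'$ starting in $V$.}
\end{equation}
The map $Z\to Z^{++}$ is admissible, its cone being a pure quotient of $Z^{++}\in\Vcal$. Composing with it, we may assume that $Z$ is pure-injective.

The injective functor $\y Z$ has a summand which is an injective envelope of $\Img\y f$. By Theorem \ref{Krause}, this summand is $\y E$ for a decomposition $Z=E\oplus E'$, and the component $V\to E'$ of $f$ is zero. The cone of the other component $e\colon V\to E$ is then a summand of the cone of $f$. Hence $e$ is admissible, $E$ is a pure-injective object of $\Vcal$, and $\Ker\y e=\Ker\y f$.

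It remains to show that $E$ lies in $\Vcal^{\perp_{>0}}$. Complete a morphism $w\colon Q\to E[1]$, with $Q$ in $\Vcal$, to a triangle
$$E\overset{j}{\longrightarrow}L\longrightarrow Q\overset{w}{\longrightarrow}E[1].$$
Then $je$ is admissible, so $\y j$ is injective on $\Img\y e$ by \eqref{largest}. As $\Img\y e$ is essential in $\y E$, the map $j$ is a pure monomorphism. It therefore splits, and $w=0$. Since $\Vcal[-1]\subseteq\Vcal$, we conclude that $\Hom(\Vcal,E[i])=0$ for all $i>0$.
\end{proof}

\begin{theorem}\label{thm cosilting}
The cosilting classes in $\D(A)$ are exactly the subcategories which are cosuspended, co-intermediate and definable.
\end{theorem}
\begin{proof}
A cosilting class is a left orthogonal class. By Proposition \ref{recognition}(2) it is cosuspended, co-intermediate and closed under products, so it is definable by Proposition \ref{cosilting definable}. Conversely, a cosuspended, co-intermediate and definable subcategory is closed under products, so it is a cosilting class by Propositions \ref{injectives} and \ref{recognition}(2).
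\end{proof}

\begin{remark}
If $C$ is a cosilting complex, the triangle of Proposition \ref{injectives} for $V=C$ and $\Vcal={}^{\perp_{>0}}C$ splits. So $C$ is pure-injective, as first shown in \cite[Proposition 3.10]{MV}.
\end{remark}

\end{document}
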